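\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{Exp}

\title{Recurrence and transience for the stochastic Cauchy problem driven by a cylindrical L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the solution of a linear evolution equation with additive L\'evy noise is recurrent and when it is transient. The noise may be cylindrical, no moments are assumed, and the semigroup is quasi-compact, which admits every matrix as well as the heat equation on a bounded domain. Our test contains the Chung--Fuchs criterion, the criterion for Gaussian systems, and the criterion for stable matrices conjectured by Sato and proved by Watanabe. For exponentially stable semigroups we also prove a local limit theorem. It produces an invariant measure, possibly infinite, which is unique up to a constant in the recurrent case.
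\end{abstract}

\section{Introduction}
Cylindrical L\'evy processes, introduced by Applebaum and Riedle in \cite{AR}, provide one framework for cylindrical Brownian motion, for Hilbert space valued L\'evy processes and for many models of jump noise in stochastic partial differential equations. Linear equations with such a noise are solved in \cite{R} and \cite{KR1}, and nonlinear ones in the recent work \cite{BCJR}. Much less is known about the behaviour of solutions for large times.

The equation considered here is
\begin{equation}\label{SCP}
\ud Y(t)=AY(t)\ud t+B\ud L(t),\qquad t\ge0,
\end{equation}
where $A$ generates a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Hilbert space $V$, the noise $L$ is a cylindrical L\'evy process in a Hilbert space $U$, and $B\colon U\to V$ is linear and bounded. Kumar and Riedle \cite{KR2}, extending work of Chojnowska-Michalik \cite{CM}, characterise the convergence of the law of $Y(t)$ to a stationary distribution. Without a stationary distribution, the solution may still keep returning to bounded sets, or it may escape to infinity. Our aim is to decide between these two possibilities.

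In finite dimensions there are three classical answers. For $A=0$ there is the criterion of Chung and Fuchs \cite{CF}. Gaussian noise was treated by Dym \cite{Dym} and Erickson \cite{Er}. For L\'evy noise and a matrix whose eigenvalues have negative real parts, Shiga \cite{Sh} found an integral test in dimension one. It was extended to classes of matrices in \cite{SWY} and \cite{SWYY}, and the general formula, conjectured by Sato, was proved by Watanabe \cite{Wa}. Related criteria in discrete time are due to Zerner \cite{Ze} and to Alsmeyer, Buraczewski and Iksanov \cite{ABI}. As far as we know, two cases have remained open for jump noise: equations in infinite dimensions, even the heat equation with compound Poisson noise, and general matrices having eigenvalues both on and off the imaginary axis. The first case does not reduce to finite dimensions. Example \ref{ex.modes} gives a transient heat equation all of whose Galerkin projections have a stationary distribution.

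We settle both cases for quasi-compact semigroups. No assumption is made on the noise if the semigroup is bounded. If it is unbounded, we require the noise to reach all modes which do not decay, since otherwise the answer can depend on the initial value. For exponentially stable semigroups we obtain in addition the exact asymptotics of the transition probabilities, which appear to be new even for matrices.

Our starting point is the idea of \cite{KR2}. Transporting the jumps of $L$ along the semigroup gives a genuine L\'evy measure on $V$, and the jumps can be sorted by the time they need to become small. In \cite{KR2} these times have a finite integral. We keep the sorting when the integral is infinite. The new difficulty is that large jumps may cancel each other, and Lemma \ref{le.cancel} controls this effect by a bound which does not involve the dimension. Some further ideas are borrowed. The times at which no jump is large regenerate, as for the random coverings in \cite{FFS}. The first entrance bound for the Green function is classical for random walks. Uniqueness of an infinite invariant measure is deduced from Hopf's theorem and a zero-one law as in \cite{BBE} and \cite{PW}.

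Section \ref{se.prelim} collects the facts we need about \eqref{SCP}. The general test is proved in Section \ref{se.test}, and the local limit theorem in Section \ref{se.stable}. In Section \ref{se.heat} we express the test through the eigenvalues of $A$ and work out examples.

\section{Preliminaries}\label{se.prelim}
The spaces $U$ and $V$ are real separable Hilbert spaces, and $K_r:=\{v\in V:\|v\|<r\}$. The letters $c$ and $C$ denote positive constants which may change from line to line. For a Borel measure $\alpha$ on $V$ we write $\alpha|_S$ for its restriction to a set $S$, and
\[
T_t\alpha:=\alpha\circ T(t)^{-1},\qquad \Exp(\alpha):=\sum_{k=0}^\infty\frac{\alpha^{*k}}{k!}.
\]
All our measures are countable sums of finite measures, so that Tonelli's theorem applies. We have $\Exp(\alpha+\beta)=\Exp(\alpha)*\Exp(\beta)$, and for finite $\alpha$ the measure $e^{-\alpha(V)}\Exp(\alpha)$ is a compound Poisson distribution. L\'evy measures are regarded as measures on $V\setminus\{0\}$.

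A cylindrical L\'evy process is a family of continuous linear maps $L(t)\colon U\to L^0_P(\Omega;\R)$ such that $(L(t)u_1,\dots,L(t)u_n)_{t\ge0}$ is a L\'evy process, with respect to a given filtration $(\mathcal F_t)$, for all $u_1,\dots,u_n\in U$. Its symbol $\Psi$ is given by $E[e^{iL(t)u}]=e^{t\Psi(u)}$. The L\'evy measures of the finite-dimensional processes form its cylindrical L\'evy measure $\mu$.

We assume throughout that \eqref{SCP} has a weak solution, which by \cite[Th.~4.3]{KR1} means that $s\mapsto T(s)B$ is stochastically integrable. The solution starting in $v\in V$ is denoted by $Y_v$. We use the following results from \cite[Sect.~4, 5]{KR1} and \cite[Sect.~3]{KR2}.
\begin{enumerate}[(1)]
\item The process $Y_v$ is progressively measurable and continuous in probability. If $\nu_t$ denotes the law of $Y_0(t)$, then for $s\le t$ almost surely
\begin{equation}\label{eq.markov}
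Y_v(t)=T(t-s)Y_v(s)+I(s,t),
\end{equation}
where $I(s,t)=\int_s^tT(t-r)B\ud L(r)$ is independent of $\mathcal F_s$ and has law $\nu_{t-s}$. In particular, $\{\nu_s:s\le1\}$ is tight.
\item The law $\nu_t$ is infinitely divisible with characteristic function $v\mapsto\exp\big(\int_0^t\Psi(B^*T^*(s)v)\ud s\big)$. Its L\'evy measure $\xi_t$ satisfies
\begin{equation}\label{eq.xi}
\xi_t(S)=\int_0^t\mu\big(\{u:T(s)Bu\in S\}\big)\ud s
\end{equation}
for cylindrical sets $S$ not containing $0$.
\item We have $\nu_{t+s}=\nu_t*T_t\nu_s$. By uniqueness of the L\'evy measure,
\begin{equation}\label{eq.skew}
\xi_{t+s}=\xi_t+T_t\xi_s\qquad\text{for all }s,t\ge0 .
\end{equation}
\end{enumerate}
Thus $\xi_t$ increases to $\xi_\infty:=\sum_{j\ge0}T_j\xi_1$. We write $P_tf(v):=E[f(Y_v(t))]$ and note that
\begin{equation}\label{eq.skeleton}
Y_v(n)=T(n)v+\sum_{i=1}^nT(n-i)Z_i,\qquad Z_i:=I(i-1,i),
\end{equation}
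where the $Z_i$ are independent with law $\nu_1$.

We call the solution \emph{recurrent} if, for every $v$, almost surely there is a ball in which $Y_v$ spends an infinite amount of time. We call it \emph{transient} if, for every $v$, the expected time spent in each ball is finite and $\|Y_v(t)\|\to\infty$ almost surely as $t\to\infty$ along any fixed countable set. Countable sets are used because the paths need not be regular; for right-continuous paths the limit holds along all times.

\begin{lemma}\label{le.basic}
\begin{enumerate}[\rm(a)]
\item If $\sum_nP(Y_v(n)\in K_r)<\infty$ for all $v$ and $r$, then the solution is transient.
\item Let $f\colon V\to[0,1]$ be measurable, $v\in V$ and $a_N\to\infty$. Suppose that, for all large $N$, we have $\sum_{n=0}^NP_nf(v)\ge ca_N$ and $\sum_{n=0}^NP_nf(x)\le Ca_N$ for all $x$ with $f(x)>0$. Then $\sum_nf(Y_v(n))=\infty$ with positive probability.
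\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $r_1$ with $\nu_s(K_{r_1})\ge\frac12$ for $s\le1$, and put $r':=r_1+r\sup_{s\le1}\|T(s)\|$. Let $F\subseteq[n,n+1]$ be finite. Applying \eqref{eq.markov} at the first time $t\in F$ with $Y_v(t)\in K_r$ gives
\[
P\big(Y_v(t)\in K_r\text{ for some }t\in F\big)\le2P\big(Y_v(n+1)\in K_{r'}\big).
\]
This extends to countable $F$. The claim follows from Fubini's theorem and the Borel--Cantelli lemma.

(b) Let $S_N:=\sum_{n=0}^Nf(Y_v(n))$. The Markov property gives $E[S_N^2]\le2Ca_NE[S_N]$. By the Paley--Zygmund inequality, $P(S_N\ge ca_N/2)\ge c/(8C)$ for large $N$.
\end{proof}

\section{Recurrence and transience}\label{se.test}
From now on the semigroup is assumed to be \emph{quasi-compact}. By \cite[Th.~V.3.7]{EN} this means that $V=V_0\oplus V_1$ with closed invariant subspaces such that $d:=\dim V_0<\infty$, all eigenvalues of $A$ on $V_0$ have non-negative real part, and
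\[
\|T(t)v\|\le Ce^{-\lambda t}\|v\|\qquad\text{for all }v\in V_1,\ t\ge0,
\]
for some $\lambda>0$. This includes every semigroup in finite dimensions and every eventually compact or exponentially stable semigroup. Let $\pi_0$ and $\pi_1$ be the corresponding projections. The seminorm $|v|:=\sup_{t\ge0}e^{\lambda t}\|T(t)\pi_1v\|$ satisfies
\begin{equation}\label{eq.norm}
\|\pi_1v\|\le|v|\le C\|\pi_1v\|,\qquad|T(t)v|\le e^{-\lambda t}|v|.
\end{equation}
We define
\[
D:=\{v\in V:|v|>1\},\qquad\Lambda(t):=\xi_t(D)<\infty .
\]
Thus $\Lambda(t)$ is the mean number of jumps which are still large at time $t$. With $\gamma$ the standard Gaussian measure on $V_0$, put
\begin{equation}\label{eq.h}
h(n):=\int_{V_0}\exp\left(\int_0^n\Psi\big(B^*T^*(s)\pi_0^*u\big)\ud s-\int_De^{i\scapro{u}{\pi_0v}}\,\xi_n(\mathrm dv)\right)\gamma(\mathrm du).
\end{equation}
Lemma \ref{le.kappa} will show that $h(n)>0$. The noise is called \emph{non-degenerate on $V_0$} if, for each $t>0$, the law of $\pi_0Y_0(t)$ is not concentrated on an affine hyperplane of $V_0$.

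\begin{thm}\label{th.test}
\begin{enumerate}[\rm(a)]
\item Suppose that the semigroup is bounded. Then the solution is recurrent if $\sum_nh(n)=\infty$ and transient if $\sum_nh(n)<\infty$.
\item Suppose that the noise is non-degenerate on $V_0$. If the semigroup is unbounded, or if $d\ge3$, then the solution is transient.
\end{enumerate}
\end{thm}

For $V_0=\{0\}$ we have $h(n)=e^{-\Lambda(n)}$, and the test reads $\int_0^\infty e^{-\Lambda(t)}\ud t=\infty$. For $V=V_0$ and $A=0$ it is a form of the Chung--Fuchs criterion. The proof requires four lemmas. The first one shows that transported jumps cannot accumulate near a sphere.

\begin{lemma}\label{le.shell}
The measure $\eta:=\sum_{j\ge1}T_j\xi_1$ satisfies, for all $0<a<b$,
\[
\eta(a<|v|\le b)\le\frac1\lambda\,\xi_1(|v|>a)\log\frac ba .
\]
\end{lemma}
\begin{proof}
Let $N\in\N$. By \eqref{eq.skew},
\[
\xi_1=\sum_{j=0}^{N-1}T_{j/N}\xi_{1/N},\qquad\eta=\sum_{j=0}^\infty T_{j/N}\big(T_1\xi_{1/N}\big).
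\]
By \eqref{eq.norm}, the sequence $(|T(j/N)v|)_{j\ge0}$ has at most $1+N\lambda^{-1}\log(b/a)$ terms in $(a,b]$, and none unless $|v|>a$. Hence
\[
\eta(a<|v|\le b)\le\Big(1+\frac N\lambda\log\frac ba\Big)\,T_1\xi_{1/N}(|v|>a).
\]
The last factor is at most $T_{j/N}\xi_{1/N}(|v|>a)$ for each $j<N$, and therefore at most $N^{-1}\xi_1(|v|>a)$. Now let $N\to\infty$.
\end{proof}

The next lemma bounds the total weight of all configurations of large jumps whose sum falls near a given point.

\begin{lemma}\label{le.cancel}
The measure $\Pi:=\Exp(\xi_\infty|_D)$ satisfies
\[
\sup_{x\in V}\Pi\big(\{v:|v-x|<r\}\big)\le C\sqrt r\qquad\text{for all }r\ge1 .
\]
In particular, $\int_V(1+|v|)^{-1}\,\Pi(\mathrm dv)<\infty$.
\end{lemma}
\begin{proof}
Choose $b>1$ with $\xi_1(|v|>b)\le\lambda/2$, and let $\zeta$ be the restriction of $\eta$ to $\{|v|>b\}$. By Lemma \ref{le.shell}, $\xi_\infty|_D$ is the sum of $\zeta$ and a finite measure. It therefore suffices to prove the bound for $\Exp(\zeta)$. The same lemma gives
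\begin{equation}\label{eq.half}
\zeta(R<|v|\le R')\le\tfrac12\log(R'/R)\qquad\text{for }b\le R\le R'.
\end{equation}
Fix $r\ge1$. For $k\ge0$ let $\zeta_k$ be the restriction of $\zeta$ to $\{|v|\le2^kbr\}$, and put $\alpha_k:=\zeta_{k+1}-\zeta_k$. By \eqref{eq.half}, the total mass of $\Exp(\zeta_k)$ is at most $(2^kr)^{1/2}$.

Let $y\in V$ and $R:=\max\{2^kbr,|y|-r\}$. If $|v-y|<r$ and $|v|>2^kbr$, then $R<|v|\le R+2r$. Thus \eqref{eq.half} implies
\[
\alpha_k\big(\{v:|v-y|<r\}\big)\le\tfrac12\log(1+2r/R)\le2^{-k}.
\]
Comparing the series term by term shows $\Exp(\alpha_k)\le\delta_0+\alpha_k*\Exp(\alpha_k)$. Convolving with $\Exp(\zeta_k)$ gives
\[
\Exp(\zeta_{k+1})\le\Exp(\zeta_k)+\alpha_k*\Exp(\zeta_{k+1}).
\]
Since $\Exp(\zeta_k)$ increases to $\Exp(\zeta)$, we conclude
\[
\Exp(\zeta)\big(\{v:|v-x|<r\}\big)\le\sqrt r+\sum_{k=0}^\infty2^{-k}(2^{k+1}r)^{1/2}\le C\sqrt r .
\]
The last assertion follows by summing over the sets $\{2^k\le1+|v|<2^{k+1}\}$.
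\end{proof}

We now separate the large jumps from the rest of $\nu_n$.

\begin{lemma}\label{le.kappa}
There are finite measures $k_0,k_1,\dots$ on $V$ such that these measures and $\kappa_0:=\delta_0$, $\kappa_n:=k_0*\dots*k_{n-1}$ have the following properties:
\begin{enumerate}[\rm(a)]
\item $\nu_n=\kappa_n*\Exp(\xi_n|_D)$. In particular, $\kappa_n\le\nu_n\le\kappa_n*\Pi$, $\kappa_n(V)=e^{-\Lambda(n)}$ and
\[
h(n)=\int_Ve^{-\|\pi_0v\|^2/2}\,\kappa_n(\mathrm dv);
\]
\item $k_j\le T_j\nu_1$, $k_j(V)\ge e^{-\Lambda(1)}$ and $\sum_j\int_V|v|\,k_j(\mathrm dv)<\infty$;
\item there are measures $\varphi_1,\varphi_2,\dots$ with $\sum_j\varphi_j(V)\le1$ such that
\[
\kappa_n=\sum_{j=1}^n\varphi_j*T_j\kappa_{n-j}\qquad\text{for all }n\ge1 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the L\'evy--Khintchine formula, $\nu_1$ is the law of $Z=X+\int v\,\mathcal N(\mathrm dv)$. Here $\mathcal N$ is a Poisson random measure with the finite intensity $\xi_1|_D$, and $X$ is independent of $\mathcal N$ and infinitely divisible with L\'evy measure $\xi_1|_{D^c}$. The L\'evy measure of $\pi_1X$ has bounded support, so that $E|X|<\infty$. The sets $D_j:=T(j)^{-1}D$ decrease and $D_0=D$. Define
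\[
k_j:=P\big(\mathcal N(D_j)=0,\ T(j)Z\in\cdot\,\big).
\]
The restrictions of $\mathcal N$ to $D_j$ and to $D\setminus D_j$ are independent. Hence $k_j$ equals $e^{-\xi_1(D_j)}$ times the law of
\[
X^{(j)}:=T(j)X+\int_{D\setminus D_j}T(j)v\,\mathcal N(\mathrm dv),
\]
and $T_j\nu_1=k_j*\Exp((T_j\xi_1)|_D)$. Convolving over $j<n$ gives the first identity in (a). It shows that the integrand in \eqref{eq.h} equals $\int e^{i\scapro u{\pi_0v}}\kappa_n(\mathrm dv)$, which yields the formula for $h(n)$.

The first two claims in (b) are clear. By \eqref{eq.norm}, the terms of the sequence $(|T(j)v|)_j$ which are at most $1$ add up to at most $(1-e^{-\lambda})^{-1}$. Thus
\[
\sum_{j=0}^\infty E|X^{(j)}|\le\frac{E|X|+\Lambda(1)}{1-e^{-\lambda}},
\]
which proves (b).

For (c), take independent copies $(Z^{(i)},\mathcal N_i)_{i\ge1}$ of $(Z,\mathcal N)$ and put
\[
W_n:=\sum_{i=1}^nT(n-i)Z^{(i)},\qquad E_n:=\{\mathcal N_i(D_{n-i})=0\text{ for }1\le i\le n\},
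\]
with $E_0:=\Omega$. Then $\kappa_n=P(E_n\cap\{W_n\in\cdot\})$. Let $W'_j$ and $E'_j$ be defined in the same way from the copies with index $i>l$. We have $W_{l+j}=T(j)W_l+W'_j$ and, since the sets $D_j$ decrease, $E_l\cap E_{l+j}=E_l\cap E'_j$. Splitting $E_n$ according to the largest $l<n$ for which $E_l$ occurs proves (c) with
\[
\varphi_j:=P\big(E_1^c\cap\dots\cap E_{j-1}^c\cap E_j\cap\{W_j\in\cdot\}\big).\qedhere
\]
\end{proof}

Let $K^0(z,r)$ be the open ball in $V_0$ with centre $z$ and radius $r$, and define
\[
G_N(z,r):=\sum_{n=0}^N\kappa_n\big(\pi_0v\in K^0(z,r)\big),\qquad g_N:=G_N(0,1).
\]

\begin{lemma}\label{le.green}
If the semigroup is bounded, there is a constant $C$ such that, for all $z\in V_0$, $r\ge1$ and $N\in\N$,
\begin{equation}\label{eq.green}
\sum_{n=0}^N\int_{\{\pi_0v\in K^0(z,r)\}}(1+|v|)\,\kappa_n(\mathrm dv)\le Cr^dg_N .
\end{equation}
\end{lemma}
\begin{proof}
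The eigenvalues of $A$ on $V_0$ are imaginary and semisimple. Thus the semigroup extends on $V_0$ to a group bounded by some $M\ge1$.

Let $(\tau_i,w_i)_{i\ge1}$ be independent with $P(\tau_i=j,\,w_i\in\cdot)=\varphi_j$, and $\tau_i=\infty$ with the remaining probability. Put $\sigma_k:=\tau_1+\dots+\tau_k$ and, if $\sigma_k<\infty$, $S_k:=\sum_{i=1}^kT(\sigma_{i-1})w_i$. Iterating Lemma \ref{le.kappa}(c) gives $\kappa_n=\sum_{k\ge0}P(\sigma_k=n,\,S_k\in\cdot)$. Hence $G_N(z,r)$ is the expected number of $k$ with
\[
\sigma_k\le N\qquad\text{and}\qquad\pi_0S_k\in K^0(z,r).
\]
Let $k_*$ be the first such index, if there is one. Let $(\sigma',S')$ be built from $(\tau_{k_*+i},w_{k_*+i})_{i\ge1}$; given that $k_*$ exists, it has the same law as $(\sigma,S)$. We have $S_{k_*+l}-S_{k_*}=T(\sigma_{k_*})S'_l$. So if $k_*+l$ is also such an index, then $\sigma'_l\le N$ and $\|\pi_0S'_l\|<2Mr$. This proves $G_N(z,r)\le G_N(0,2Mr)$ for all $r>0$. Covering a ball of radius $r\ge1$ by at most $Cr^d$ balls of radius $1/(2M)$, we obtain
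\begin{equation}\label{eq.green0}
G_N(z,r)\le Cr^dg_N .
\end{equation}

By Lemma \ref{le.kappa}(b) and boundedness of the semigroup, there are $r_1,c>0$ such that $k_j(\|\pi_0v\|<r_1)\ge c$ for all $j$. For $j<n$, let $\kappa_n^{(j)}$ be the convolution $k_0*\dots*k_{n-1}$ with the factor $k_j$ omitted. Then, for every $y\in V_0$,
\[
c\,\kappa_n^{(j)}\big(\pi_0v\in K^0(y,r)\big)\le\kappa_n\big(\pi_0v\in K^0(y,r+r_1)\big).
\]
Using this and the triangle inequality for $|\cdot|$, we get
\begin{align*}
\sum_{n=0}^N\int_{\{\pi_0v\in K^0(z,r)\}}|v|\,\kappa_n(\mathrm dv)
&\le\sum_{j=0}^\infty\int_V|w|\sum_{j<n\le N}\kappa_n^{(j)}\big(\pi_0v\in K^0(z-\pi_0w,r)\big)\,k_j(\mathrm dw)\\
&\le\frac1c\,\sup_{y\in V_0}G_N(y,r+r_1)\sum_{j=0}^\infty\int_V|w|\,k_j(\mathrm dw).
\end{align*}
Lemma \ref{le.kappa}(b) and \eqref{eq.green0} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.test}]
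(a) Lemma \ref{le.kappa}(a) and \eqref{eq.green0} give
\[
e^{-1/2}g_N\le\sum_{n=0}^Nh(n)\le\sum_{l=1}^\infty e^{-(l-1)^2/2}G_N(0,l)\le Cg_N .
\]
We compare $g_N$ with the Green function of the solution. If $v+x\in K_r$, then $\pi_0v\in K^0(-\pi_0x,r')$ and $1+|x|\le(1+r')(1+|v|)$, where $r'\ge1$ depends only on $r$. Thus $\nu_n\le\kappa_n*\Pi$, \eqref{eq.green} and Lemma \ref{le.cancel} imply
\begin{equation}\label{eq.upper}
\sum_{n=0}^N\nu_n(K_r)\le C_r\,g_N\int_V\frac{\Pi(\mathrm dx)}{1+|x|}\le C'_r\,g_N .
\end{equation}
In the other direction, \eqref{eq.green} and Markov's inequality show for large $R$ that
\[
\sum_{n=0}^N\kappa_n\big(\|\pi_0v\|<1,\ |v|\ge R\big)\le\frac{Cg_N}R\le\frac{g_N}2 .
\]
Since $\kappa_n\le\nu_n$, it follows that
\begin{equation}\label{eq.lower}
\sum_{n=0}^N\nu_n(K_{R+1})\ge\frac{g_N}2 .
\end{equation}
Moreover, $P(Y_x(n)\in K_r)\le\nu_n(K_{r+C\|x\|})$, as the semigroup is bounded.

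If $\sum h(n)<\infty$, transience now follows from \eqref{eq.upper} and Lemma \ref{le.basic}(a).

If $\sum h(n)=\infty$, then \eqref{eq.upper}, \eqref{eq.lower} and Lemma \ref{le.basic}(b), applied to the indicator of $K_{R+1}$, show that $\liminf_n\|Y_0(n)\|<\infty$ with positive probability. By \eqref{eq.skeleton}, this event is not affected by changing the initial value or finitely many $Z_i$. By Kolmogorov's zero-one law it has probability one for every initial value. Hence, by \eqref{eq.markov} and Fubini's theorem, almost surely $\liminf_n\|Y_v(s+n)\|<\infty$ for almost all $s\in[0,1)$. For some random $r$, this limit inferior is less than $r$ on a set of $s$ of positive measure. The time spent in $K_r$ is then infinite.

(b) Let $S(t)$ be the adjoint of $T(t)|_{V_0}$. For $u\in V_0$ put
\[
\psi_t(u):=-\log\big|E\big[e^{i\scapro u{\pi_0Y_0(t)}}\big]\big|=-\int_0^t\operatorname{Re}\Psi\big(B^*\pi_0^*S(s)u\big)\ud s .
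\]
The integrand is non-positive, and $\psi_{t+s}(u)=\psi_t(u)+\psi_s(S(t)u)$. The L\'evy--Khintchine formula gives $\psi_t(u-u')\le2\psi_t(u)+2\psi_t(u')$. Therefore
\begin{equation}\label{eq.lag}
\psi_t(S(s)u-u)\le4\psi_{2t}(u)\qquad\text{for }0\le s\le t .
\end{equation}
By non-degeneracy, for each $p>0$ there are $c,\delta>0$ such that
\begin{equation}\label{eq.local}
\psi_p(u)\ge c\|u\|^2\qquad\text{for }\|u\|\le\delta .
\end{equation}
Esseen's inequality \cite{Es} states that the measure of a ball of fixed radius, under a probability law in finite dimensions, is at most a constant times the integral of the modulus of the characteristic function over a fixed neighbourhood of $0$. For a subspace $F\subseteq V_0$ and a bounded neighbourhood $O$ of $0$ in $F$, it gives
\[
\sup_{v\in V}P(Y_v(t)\in K_r)\le C_r J(t),\qquad J(t):=\int_Oe^{-\psi_t(u)}\ud u .
\]
The function $J$ is decreasing. By Lemma \ref{le.basic}(a), it suffices to find $F$, $O$ and $p$ with $J(2np)\le Cn^{-3/2}$. There are three cases.

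\emph{The semigroup is bounded and $d\ge3$.} Then $S$ extends to a bounded group, and \eqref{eq.local} gives
\begin{equation}\label{eq.bounded}
\psi_n(u)=\sum_{j<n}\psi_1(S(j)u)\ge cn\|u\|^2
\end{equation}
in a neighbourhood $O$ of $0$ in $F=V_0$. Thus $J(n)\le Cn^{-d/2}$.

\emph{Some eigenvalue has positive real part.} There is an $S$-invariant subspace $F\ne\{0\}$ on which $\|S(t)u\|\ge ce^{\alpha t}\|u\|$ for some $\alpha>0$. Choose $p$ with $\|S(p)u-u\|\ge\|u\|$ on $F$, and take $\delta$ from \eqref{eq.local}. If $u\in F$ and $\|u\|\ge\delta$, then $\|S(s)u-u\|=\delta$ for some $s\le p$, so that $\psi_{2p}(u)\ge c\delta^2/4$ by \eqref{eq.lag}. If $u\in F$ and $\|u\|\ge Ce^{-\alpha np}$ with $C$ large, this bound applies to $S(2jp)u$ for all $j\ge n/2$. For such $u$ we get
\[
\psi_{2np}(u)=\sum_{j<n}\psi_{2p}(S(2jp)u)\ge c(n-1).
\]
Hence $J(2np)$ decays exponentially.

\emph{All eigenvalues on $V_0$ are imaginary and the semigroup is unbounded.} Then some eigenvalue $i\beta$ is not semisimple. Put $p:=2\pi/|\beta|$, or $p:=1$ if $\beta=0$. On the real generalised eigenspace of $\pm i\beta$, the operator $S(p)$ is unipotent and not the identity. So there are linearly independent $f_1,f_2$ with $S(p)f_1=f_1+f_2$ and $S(p)f_2=f_2$. Let $F$ be their span and write $u=u_1f_1+u_2f_2$. Choose $\delta$ such that $\psi_p(u)\ge c(u_1^2+u_2^2)$ for $|u_1|,|u_2|\le2\delta$, and let $O:=\{|u_1|,|u_2|\le\delta\}$. If $u\in O$ and $|u_1|\le\delta/n$, then
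\[
\psi_{2np}(u)\ge c\sum_{j<n}(u_2+ju_1)^2\ge cn\Big(u_2+\frac{n-1}2u_1\Big)^2 .
\]
This part of $O$ contributes at most $Cn^{-3/2}$ to $J(2np)$. On the rest of $O$ there is an integer $k\le n$ with $\delta\le k|u_1|\le2\delta$. Since $S(kp)u-u=ku_1f_2$, inequality \eqref{eq.lag} gives
\[
4\psi_{2np}(u)\ge\psi_{np}(ku_1f_2)=n\psi_p(ku_1f_2)\ge cn\delta^2 .
\]
The contribution of this part decays exponentially, which completes the proof.
\end{proof}

In the following situation the Fourier integral in \eqref{eq.h} can be evaluated up to constants. The noise in $V_0$ need not be independent of the noise in $V_1$.

\begin{cor}\label{co.sym}
Suppose that the semigroup is bounded, that $\Psi$ is real, that the noise is non-degenerate on $V_0$ and that $E\|\pi_0Y_0(1)\|^2<\infty$. Then the solution is recurrent if and only if
\[
\int_1^\infty t^{-d/2}e^{-\Lambda(t)}\ud t=\infty .
\]
\end{cor}
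\begin{proof}
By symmetry, the image of $e^{\Lambda(n)}\kappa_n$ under $\pi_0$ has characteristic function $e^{-\psi_n+\theta_n}$, where
\[
0\le\theta_n(u):=\int_D\big(1-\cos\scapro u{\pi_0v}\big)\,\xi_n(\mathrm dv)\le C\|u\|^2\sum_{j<n}\int_{D_j}\|\pi_0v\|^2\,\xi_1(\mathrm dv).
\]
The moment assumption implies $\int\|\pi_0v\|^2\xi_1(\mathrm dv)<\infty$ and $\psi_n(u)\le Cn\|u\|^2$. The second bound gives $e^{\Lambda(n)}h(n)\ge cn^{-d/2}$.

Since $D_j\downarrow\emptyset$, the sum above is $o(n)$. Together with \eqref{eq.bounded}, this shows $\psi_n(u)-\theta_n(u)\ge cn\|u\|^2$ for small $u$ and large $n$. By Esseen's inequality, the image measure of every unit ball in $V_0$ is at most $Cn^{-d/2}$. Hence $e^{\Lambda(n)}h(n)\le Cn^{-d/2}$ by Lemma \ref{le.kappa}(a), and Theorem \ref{th.test} applies.
\end{proof}

For centred Gaussian noise we have $\Lambda=0$, and the corollary reduces to the classical condition $d\le2$.

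\begin{remark}
By \eqref{eq.norm} and Lemma \ref{le.shell}, the set $D\setminus\{\|\pi_1v\|>1\}$ has finite $\xi_\infty$-measure. Thus, by \eqref{eq.xi}, the function $\Lambda(t)$ differs from
\[
\xi_t(\|\pi_1v\|>1)=\sup_{n\ge1}\int_0^t\mu\Big(\Big\{u:\sum_{k=1}^n\scapro u{B^*T^*(s)\pi_1^*b_k}^2>1\Big\}\Big)\ud s
\]
by a term which converges as $t\to\infty$. Here $(b_k)$ is any orthonormal basis of $V$. The latter expression may replace $\Lambda$ in Corollary \ref{co.sym} and, after multiplying $m$ by a constant, in Theorem \ref{th.llt} below.
\end{remark}

\section{The case of exponentially stable semigroups}\label{se.stable}
In this section $V_0=\{0\}$, so that $|\cdot|$ is an equivalent norm on $V$. Let $\mathrm{Lip}_0(V)$ be the space of Lipschitz functions with bounded support. A measure $m$ is called \emph{invariant} if $m=\nu_t*T_tm$ for all $t\ge0$. It is known from \cite{CM} and \cite{KR2} when $\nu_t$ converges. We show that, after normalisation, it always does.

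\begin{thm}\label{th.llt}
Let the semigroup be exponentially stable. There is a non-zero measure $m$ on $V$, finite on bounded sets, with the following properties.
\begin{enumerate}[\rm(a)]
\item For every $f\in\mathrm{Lip}_0(V)$, uniformly for $v$ in bounded sets,
\[
\lim_{t\to\infty}e^{\Lambda(t)}E\big[f(Y_v(t))\big]=\int_Vf\ud m .
\]
\item The measure $m$ is invariant. It is finite if and only if $\Lambda$ is bounded.
\item If $\int_0^\infty e^{-\Lambda(t)}\ud t<\infty$, then the solution is transient.
\item If $\int_0^\infty e^{-\Lambda(t)}\ud t=\infty$, then for every $v\in V$ and every open set $O$ with $m(O)>0$, the process $Y_v$ almost surely spends an infinite amount of time in $O$. Moreover, every invariant measure which is finite on bounded sets is a multiple of $m$.
\end{enumerate}
\end{thm}

The proof uses the following lemma.

\begin{lemma}\label{le.conv}
Let measures $\alpha_l$ increase to a measure $\alpha$ with $\sup_x\alpha(x+K_r)<\infty$ for all $r$, and let probability measures $\rho_l$ converge weakly to $\rho$. Then $\int f\ud(\rho_l*\alpha_l)\to\int f\ud(\rho*\alpha)$ for all $f\in\mathrm{Lip}_0(V)$.
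\end{lemma}
\begin{proof}
The functions $x\mapsto\int f(x+y)\,\alpha_l(\mathrm dy)$ are uniformly bounded and uniformly Lipschitz. They converge pointwise, and hence uniformly on compact sets, to $x\mapsto\int f(x+y)\,\alpha(\mathrm dy)$. Since $(\rho_l)$ is tight, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.llt}]
By Lemma \ref{le.kappa}(b), a series of independent random variables with laws $k_j/k_j(V)$ converges absolutely almost surely. Hence the probability measures $\bar\kappa_n:=e^{\Lambda(n)}\kappa_n$ converge weakly to a probability measure $\rho$. The measures $\Pi_n:=\Exp(\xi_n|_D)$ increase to $\Pi$, and
\begin{equation}\label{eq.factor}
e^{\Lambda(n)}\nu_n=\bar\kappa_n*\Pi_n .
\end{equation}
Define $m:=\rho*\Pi$. It is finite on bounded sets by Lemma \ref{le.cancel}, and $m(V)=\sup_te^{\Lambda(t)}$. We also note that
\begin{equation}\label{eq.slow}
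\Lambda(n+1)-\Lambda(n)=\xi_1(D_n)\to0 .
\end{equation}

(a) Let $t_l$ increase to infinity, let $(v_l)$ be bounded, and put $n_l:=\lfloor t_l\rfloor$. By \eqref{eq.factor}, the law of $Y_{v_l}(t_l)$ equals $e^{-\Lambda(n_l)}\rho_l*\Pi_{n_l}$, where
\[
\rho_l:=\delta_{T(t_l)v_l}*T_{n_l}\nu_{t_l-n_l}*\bar\kappa_{n_l}.
\]
The first two factors converge to $\delta_0$, because $\|T(t)\|\to0$ and $\{\nu_s:s\le1\}$ is tight. Thus $\rho_l\to\rho$ weakly. Lemmas \ref{le.cancel} and \ref{le.conv} and \eqref{eq.slow} give (a).

(b) Fix $s>0$. By \eqref{eq.factor},
\begin{equation}\label{eq.inv}
e^{\Lambda(n)}\nu_{n+s}=(\nu_s*T_s\bar\kappa_n)*T_s\Pi_n,\qquad T_s\Pi_n=\Exp\big(T_s(\xi_n|_D)\big).
\end{equation}
Since $T(s)^{-1}D\subseteq D$, the restriction of $T_s(\xi_n|_D)$ to $D$ equals $(\xi_{n+s}-\xi_s)|_D$, which is at most $\xi_\infty|_D$. The rest of $T_s(\xi_n|_D)$ has mass
\[
\Lambda(n)-\Lambda(n+s)+\Lambda(s)\le\Lambda(s).
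\]
Consequently $T_s\Pi_n(x+K_r)\le e^{\Lambda(s)}\sup_y\Pi(y+K_r)$ for all $n$ and $x$, and the same bound holds for the increasing limit $T_s\Pi$. Integrate $f\in\mathrm{Lip}_0(V)$ against the first identity in \eqref{eq.inv}. The left side tends to $\int f\ud m$ by (a) and \eqref{eq.slow}. The right side tends to $\int f\ud(\nu_s*T_sm)$ by Lemma \ref{le.conv}. Thus $m=\nu_s*T_sm$.

(c) This is contained in Theorem \ref{th.test}.

(d) Choose $f\in\mathrm{Lip}_0(V)$ with values in $[0,1]$ which vanishes outside $O$ and satisfies $\int f\ud m>0$. By \eqref{eq.factor} and Lemma \ref{le.cancel}, $\sup_xP_nf(x)\le Ce^{-\Lambda(n)}$. Together with (a), this verifies the assumptions of Lemma \ref{le.basic}(b) with $a_N:=\sum_{n=0}^Ne^{-\Lambda(n)}$. So $\sum_nf(Y_v(n))=\infty$ with positive probability.

For a Lipschitz function $g$ write $S_Ng:=\sum_{n=0}^Ng(Y_v(n))$. By \eqref{eq.skeleton} and exponential stability:
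\begin{equation}\label{eq.tail}
\begin{gathered}
\text{changing $v$ or finitely many $Z_i$ changes $S_Ng$}\\
\text{by an amount which is bounded in $N$.}
\end{gathered}
\end{equation}
Kolmogorov's zero-one law shows that $S_Nf\to\infty$ almost surely for every $v$. By \eqref{eq.markov}, the same holds for $\sum_nf(Y_v(s+n))$ for each $s\in[0,1)$. Integrating over $s$ shows that the time spent in $O$ is infinite.

Let $m'$ be another invariant measure which is finite on bounded sets. Put $q(v):=\sum_kc_k(k-\|v\|)^+$, with $c_k>0$ so small that $q$ is Lipschitz and integrable with respect to $m+m'$. The function $q$ is bounded below by a positive constant on each bounded set. Hence $S_Nq\to\infty$ almost surely for every $v$. The map
\[
\Theta(v,z_1,z_2,\dots):=(T(1)v+z_1,z_2,\dots)
\]
preserves the $\sigma$-finite measure $\mathbf m:=m'\otimes\nu_1^{\otimes\N}$, and it is conservative because $S_Nq\to\infty$. Let $g\in\mathrm{Lip}_0(V)$. By Hopf's ratio ergodic theorem \cite[Sect.~2.2]{Aa}, the ratio $S_Ng/S_Nq$ converges $\mathbf m$-almost everywhere to a function $H$ with $\int Hq\ud\mathbf m=\int g\ud m'$.

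By \eqref{eq.tail} and the zero-one law, $\limsup_NS_Ng/S_Nq$ is almost surely equal to a constant $c(g)$ which does not depend on $v$. Therefore $\int g\ud m'=c(g)\int q\ud m'$. The same argument applies to $m$, with the same constant $c(g)$. Thus $m'$ is a multiple of $m$.
\end{proof}

\begin{example}
Exponential stability cannot be replaced by strong stability. Let $V=\ell^2$ and $T(t)e_k=e^{-\lambda_kt}e_k$ with $\lambda_k=e^{-k}$. Let the noise be the $V$-valued Wiener process whose covariance has eigenvectors $e_k$ and eigenvalues $2\lambda_k$. The first $n=\lfloor\log t\rfloor$ coordinates of $Y_v(t)$ are independent Gaussian variables with variance at least $\frac12$. Hence
\[
P(Y_v(t)\in K_r)\le\frac{r^n}{\Gamma(1+n/2)}\le C_rt^{-2}.
\]
The solution is transient by Lemma \ref{le.basic}(a), although there are no jumps.
\end{example}

\section{The case of a spectral decomposition}\label{se.heat}
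Let $U=V$ and $B=\mathrm{Id}$. Assume that $V_0$ is orthogonal to $V_1$ and that $V_1$ has an orthonormal basis $(e_k)$ with
\[
T(t)e_k=e^{-\lambda_kt}e_k,\qquad0<\lambda_1\le\lambda_2\le\cdots,\qquad\sum_ke^{-\lambda_kt_0}<\infty
\]
for some $t_0>0$. By Weyl's law, this covers the heat equation on a smooth bounded domain in any dimension. For Dirichlet conditions $V_0=\{0\}$, and for Neumann conditions $V_0$ consists of the constants. We take $\lambda=\lambda_1$, so that $|v|=\|\pi_1v\|$, and define
\[
\Lambda_*(t):=\sup_{n\ge1}\int_U\Big(t\wedge\max_{1\le k\le n}\frac{\log^+|\scapro u{e_k}|}{\lambda_k}\Big)\,\mu(\mathrm du).
\]
Without the truncation at $t$, this is the quantity which governs stationarity in \cite[Th.~4.1]{KR2}.

\begin{prop}\label{pr.heat}
There is a constant $C$ with $\Lambda_*\le\Lambda\le\Lambda_*+C$. In particular, if $V_0=\{0\}$, the solution is recurrent if and only if $\int_0^\infty e^{-\Lambda_*(t)}\ud t=\infty$.
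\end{prop}
\begin{proof}
We have $e^{-\lambda_ks}|\scapro u{e_k}|>1$ if and only if $s<\lambda_k^{-1}\log|\scapro u{e_k}|$. Thus \eqref{eq.xi}, Fubini's theorem and monotone convergence give
\[
\Lambda_*(t)=\xi_t\Big(\sup_k|\scapro v{e_k}|>1\Big)\le\Lambda(t).
\]
Choose $t_1$ with $\sum_ke^{-2\lambda_kt_1}\le1$. Then $|T(t_1)v|\le\sup_k|\scapro v{e_k}|$, and \eqref{eq.skew} implies
\[
\Lambda(t)\le\Lambda(t+t_1)=\Lambda(t_1)+\xi_t\big(|T(t_1)v|>1\big)\le\Lambda(t_1)+\Lambda_*(t).\qedhere
\]
\end{proof}

\begin{example}\label{ex.modes}
Let $\theta>0$, and let $L$ be the compound Poisson process which, at rate $\theta k^{-2}$, makes a jump $\pm e^{k\lambda_k}e_k$ with a symmetric random sign. Then
\[
\Lambda_*(t)=\theta\sum_{k=1}^\infty\frac{t\wedge k}{k^2}=\theta\log t+O(1).
\]
The Dirichlet heat equation is recurrent, with an infinite invariant measure, if $\theta\le1$, and transient if $\theta>1$. For every $\theta$, the projection onto finitely many modes has bounded jumps and hence a stationary distribution.

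For the Neumann heat equation, let the constant mode be driven in addition by an independent Brownian motion. By Corollary \ref{co.sym}, the solution is then recurrent if and only if $\theta\le\frac12$.
\end{example}

\begin{example}
Consider the Dirichlet heat equation with the noise
\[
L(t)u:=\sum_{i=1}^{N(t)}\beta_i\sum_{k=1}^\infty g_{i,k}\scapro u{e_k}.
\]
Here $N$ is a Poisson process of rate one, the $g_{i,k}$ are standard Gaussian, the $\beta_i$ are positive with $P(\beta_i>x)=\theta/\log x$ for large $x$ and identically distributed, and all these variables are independent. This noise does not take values in $V$. A solution exists since $T(s)$ is Hilbert--Schmidt for $s>0$.

The variables $\sup_k\lambda_k^{-1}\log^+|g_{1,k}|$ and $\log^+(1/|g_{1,1}|)$ are integrable. Therefore
\[
\Lambda_*(t)=E\Big[t\wedge\frac{\log^+\beta_1}{\lambda_1}\Big]+O(1)=\frac\theta{\lambda_1}\log t+O(1).
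\]
By Proposition \ref{pr.heat}, the solution is recurrent if and only if $\theta\le\lambda_1$.
\end{example}

\end{document}
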